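# Heyting's predicate calculus and computability logic: Japaridze's conjecture refuted and repaired

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computability logic reads formulas as interactive computational problems. Its founding paper conjectured that Heyting's predicate calculus **INT** is sound and complete when implication is read as algorithmic reduction and the other connectives and quantifiers as choice operations. Soundness and propositional completeness are known.

We show that the conjecture is false, and that no effective list of further axioms can save it: the set of valid sentences of the intuitionistic language is $\Pi^1_1$-hard. We then prove that it becomes true after two changes. The quantifiers must be allowed to range over an arbitrary universe of natural numbers, and reduction must be based on countable branching recurrence. Under this semantics **INT** is sound and complete in its full first-order language. The counterexamples need only atomic problems of the form "name an element of this $\Delta_2$ set". Neither change suffices without the other.

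*Keywords:* Computability logic; Intuitionistic logic; Game semantics; Interactive computation; Completeness

## 1. Introduction

Which laws govern the solvability of problems? Kolmogorov [16] proposed that they are the laws of intuitionistic logic. Precise versions of this thesis based on algorithmic solvability have tended to validate too much. The predicate logic of Kleene's realizability, for example, is not even arithmetical [20]. Completeness theorems are known for semantics of other kinds, such as Läuchli's non-effective realizability [18], dialogues with suitable procedural rules [4], and uniform evidence in constructive type theory [3].

Japaridze's *computability logic* [6] identifies problems with games between a machine and its environment, and solutions with algorithmic winning strategies. The first-order system **CL3** of [7] axiomatizes a fragment in which resources cannot be reused. Allowing reuse gives an operation of reduction that generalizes Turing reducibility. It was conjectured in [6], as recalled in [7], that this operation and the choice operations obey exactly Heyting's predicate calculus **INT**.

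Japaridze proved soundness in [8], completeness for the implicative fragment in [9], and completeness for the propositional fragment in [10]. Mezhirov and Vereshchagin [19] gave a shorter proof for the positive propositional fragment, which also covers Blass's semantics [2]. The predicate level is named in [10] as the remaining step, and to our knowledge it has stayed open.

We settle the conjecture negatively and prove a corrected version of it. Two features of the semantics turn out to matter. One is that quantifiers always range over all of $\mathbb N$. The other is that a reusable resource has a continuum of copies. A version with countably many copies, modeled on Blass's repetition operation, was introduced in [12]. Our results on the four combinations are as follows.

| | Uncountable recurrence | Countable recurrence |
|---|---|---|
| **Universe $\mathbb N$** | $\Pi^1_1$-hard (the conjectured case) | $\Pi^1_1$-hard |
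| **Arbitrary universe** | strictly stronger than **INT** | exactly **INT** |

Several devices are borrowed. Reducing a formula to a standard form, and letting a Kripke model guide an environment that plays fresh numbers, come from [9,10]. Making the copies of an atom distinguishable by their runs is used in [14]. The strategy in Section 9 is in the spirit of the realizer of countable choice in [1].

Part I gives the definitions and states the results. Part 2 contains the proofs.

# PART I

## 2. Computational problems and computability

There are two players, $\top$ and $\bot$. A **run** is a finite or infinite sequence of moves (strings), each labeled by the player who made it. Either player may move at any time. A **game** specifies which runs are **legal** and who wins each run. A run is legal iff all its nonempty finite initial segments are, and an illegal run is lost by the player who made the first illegal move. A proposition is identified with the game that has no legal moves and whose empty run is won by $\top$ iff the proposition is true.

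Let $\wp$ be a player. A run $\Delta$ is a **$\wp$-delay** of $\Gamma$ if each player makes the same sequence of moves in both, and every move of $\wp$ that follows a given move of the adversary in $\Gamma$ also follows it in $\Delta$. A game is **static** if, for both $\wp$, passing to a $\wp$-delay preserves the properties "$\wp$ wins" and "$\wp$ is not the first to move illegally". A **problem** is a static game.

A **machine** is a Turing machine that sees the moves made so far and can move as $\top$. Between two of its steps the **environment**, playing $\bot$, may make any finite number of moves. A machine **solves** a game if it wins against every behavior of the environment, effective or not.

For static games one may equivalently let the environment move only when the machine grants permission, which the machine must do infinitely often. The translations between the two models are effective and independent of the game [6, Theorem 17.2]. We use the first model for the environment's strategies and the second for the machine's.

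## 3. Operations on computational problems

The game $\neg A$ is $A$ with the players' roles exchanged. In $A\wedge B$ and $A\vee B$ the components are played in parallel, and $\top$ must win both or at least one, respectively. $A\to B$ means $\neg A\vee B$.

In $A\sqcap B$, player $\bot$ chooses a component and the play continues in it. If no choice is made, $\bot$ loses. Infinite $\sqcap$-conjunctions are defined in the same way, and $\sqcap xA(x)$ is $A(0)\sqcap A(1)\sqcap\cdots$. In $A\sqcup B$ and $\sqcup xA(x)$ it is $\top$ who must choose.

We write $!$ for **branching recurrence**, as in [6]. A **thread** is an infinite bit string. If $u$ is a finite bit string, the move $u.\alpha$ makes the move $\alpha$ in every thread extending $u$. A run of $!A$ is legal iff all its moves have this form and it induces a legal run of $A$ in every thread. Player $\top$ wins a legal run iff it wins $A$ in every thread that **counts**. There are two readings.

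- Under the **uncountable reading**, every thread counts.
- Under the **countable reading**, the threads with finitely many 1s count.

These are the simplified definitions of [13] and [21], shown there to be equivalent to the original ones. **Reduction** is defined by
$$A\Rightarrow B\ =\ {!A}\to B .$$

We use the following known facts [6,11,13,21].

**Proposition 3.1.**

(a) *All the above operations preserve the static property.*

(b) *From a proof in first-order affine logic without exponentials one can effectively construct a machine solving all instances of the proved formula by static games. Here multiplicatives are read as parallel operations, and additives and quantifiers as choice operations.*

(c) *There are effective procedures, independent of the static games $A,B$, that turn solutions of $A$ and $A\to B$ into a solution of $B$, and a solution of $A$ into a solution of $!A$.*

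In (c), a solution of $!A$ for the uncountable reading is automatically one for the countable reading.

## 4. Logic INT

Formulas are built from atoms $P(x_1,\dots,x_n)$ and the absurdity $\mathsf f$ by $\sqcap,\sqcup,\Rightarrow,\sqcap x,\sqcup x$. There are infinitely many predicate letters of each arity. The connective $\Rightarrow$ binds most weakly and associates to the right. **INT** is Heyting's predicate calculus in this notation. A **ground atom** is an expression $P(c_1,\dots,c_n)$ with $c_i\in\mathbb N$.

**Definition 4.1.** An **interpretation** $^*$ consists of a **universe** $D\subseteq\mathbb N$ containing $0$, a problem $\alpha^*$ for each ground atom $\alpha$, and a problem $B$ called the **base**. As in [8], absurdity is a problem of universal strength:
$$\mathsf f^*=B\sqcap\alpha_1^*\sqcap\alpha_2^*\sqcap\cdots,$$
where $\alpha_1,\alpha_2,\dots$ is a fixed effective list of the ground atoms. The map $^*$ commutes with the connectives, and
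$$(\sqcap xF)^*=\sqcap x\,\bigl(D(x)\to F^*(x)\bigr),\qquad (\sqcup xF)^*=\sqcup x\,\bigl(D(x)\wedge F^*(x)\bigr),$$
where $D(x)$ is the proposition $x\in D$. The interpretation is **standard** if $D=\mathbb N$.

Thus a player who chooses a number outside the universe loses the corresponding subgame. In standard interpretations the guards $D(x)$ can be dropped.

**Definition 4.2.** A sentence $F$ is **valid** over a class of interpretations if some machine solves $F^*$ for every interpretation in the class.

This is called *uniform* validity in [7]. Plain validity there lets the machine depend on the interpretation, but also lets interpretations depend on hidden variables whose values the machine receives as input. For sentences the two notions agree, by the diagonal device of [7]. Indeed, a uniform solution can ignore the input. If there is no uniform solution, let the interpretation at value $s$ of a hidden variable be one that defeats the $s$th machine on input $s$.

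The conjecture of [6] therefore says that, under the uncountable reading, **INT** proves exactly the sentences valid over standard interpretations. Consider the sentence
$$\sqcap y\,(P(y)\sqcup U)\ \Rightarrow\ (\sqcap yP(y)\Rightarrow Q\sqcup R)\ \Rightarrow\ U\sqcup(\sqcap yP(y)\Rightarrow Q)\sqcup(\sqcap yP(y)\Rightarrow R).\tag{1}$$

**Theorem 4.3.** *Under either reading of $!$:*

(a) *Sentence (1) is valid over standard interpretations and is not provable in* **INT**.

(b) *The set of sentences valid over standard interpretations is $\Pi^1_1$-hard under many-one reductions, even for sentences without $\mathsf f$. In particular, it has no effective axiomatization.*

Our main theorem is the corrected conjecture.

**Theorem 4.4.** *Under the countable reading, a sentence $F$ is provable in* **INT** *iff it is valid over all interpretations. Furthermore:*

(a) *From a proof of $F$ one can effectively construct a machine that solves $F^*$ for every interpretation.*

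(b) *If $F$ is unprovable, then every machine $\mathcal M$ fails to solve $F^*$ for some interpretation in which each ground atom $\alpha$ is the one-move problem of naming an element of a set $\mathrm{Sol}(\alpha)\subseteq\mathbb N$. The universe and the sets $\mathrm{Sol}(\alpha)$ are $\Delta_2$, uniformly in $\mathcal M$ and $\alpha$.*

By Theorem 4.3, arbitrary universes are needed here. The countable reading is needed as well.

**Theorem 4.5.** *Let $E$ be $\sqcap y\,(P(y)\sqcup(P(y)\Rightarrow G))$. Under the uncountable reading, the sentence*
$$(E\Rightarrow Q\sqcup R)\Rightarrow((E\Rightarrow Q)\Rightarrow G)\Rightarrow((E\Rightarrow R)\Rightarrow G)\Rightarrow G\tag{2}$$
*is valid over all interpretations. It is not provable in* **INT**.

We leave open whether this last semantics has an effective axiomatization.

# PART 2

Theorem 4.4 is proved in Sections 6 and 7, Theorem 4.3 in Section 8, and Theorem 4.5 in Section 9.

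## 5. Preliminaries

Our machines run growing lists of **processes** by time sharing, and keep auxiliary **boards** on their work tapes. A board is a play of a game between a **provider**, in the role of $\top$, and a **user**, in the role of $\bot$. The same words apply to components and threads. Thus the provider of $A\to B$ is the user of $A$ and the provider of $B$. A board, component or thread is **good** if its provider wins it, and **bad** otherwise. Since our games are static, a solution remains a solution when run as one of many processes.

If the machine uses $A$ in one place and provides $A$ in another, it can **link** the two places. This means copying each adversary's moves, past and future, to the other place in the order in which they were made. The resulting run of $\neg A\vee A$ is a $\top$-delay of the run in which every move is copied at once. So the link never makes the first illegal move, and the provided copy is good if the used copy is.

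Instructions concerning threads are carried out on clopen sets of threads. Such sets are linked along computable homeomorphisms, so that one move is copied by finitely many moves. Except in Section 9, these homeomorphisms are built from prefixing, $\xi\mapsto u\xi$, and interleaving, $(\xi,\eta)\mapsto\xi\oplus\eta$. Under either reading, $u\xi$ counts iff $\xi$ does, and $\xi\oplus\eta$ counts iff both $\xi$ and $\eta$ do.

Our processes only make legal choices, maintain links and run solutions. None of them makes the first illegal move on any board, so we may assume that the environment plays legally.

**Lemma 5.1.** *Under either reading, the following have solutions independent of the problems involved:*

(a) $!A\to A$;

(b) $!A\to{!A}\wedge{!A}$;

(c) $!A\to{!!A}$;

(d) $!(A\to B)\to({!A}\to{!B})$;

(e) $!(A\sqcup B)\to{!A}\sqcup{!B}$ *and* $!\sqcup xA(x)\to\sqcup x\,{!A(x)}$.

**Proof.** (a) Link the consequent with thread $0^\omega$. Make each move in the antecedent with a prefix $0^\ell$ longer than all prefixes used so far. It then reaches only threads whose current position is that of $0^\omega$.

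(b) Link thread $\xi$ of the $n$th conjunct with thread $0^n1\xi$ of the antecedent. This can even supply infinitely many copies of $!A$.

(c) Link inner thread $\eta$ of outer thread $\xi$ with thread $\xi\oplus\eta$.

(d) Link the two copies of $A$ and the two copies of $B$, thread by thread.

(e) If the environment never moves in the antecedent, the machine wins. Otherwise its first move there makes one choice in all threads extending some $u$. Make the same choice in the consequent, and link thread $\xi$ there with the remainder of thread $u\xi$. $\Box$

## 6. Soundness of INT

The following extends the result of [8] to arbitrary universes and to both readings. It contains Theorem 4.4(a).

**Proposition 6.1.** *From an* **INT***-derivation of $G_1,\dots,G_n\vdash E$ and values $\bar c$ for the free variables of this sequent, one can effectively construct a machine that solves*
$$D(\bar c)\wedge{!G_1^*(\bar c)}\wedge\dots\wedge{!G_n^*(\bar c)}\to E^*(\bar c)\tag{3}$$
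*for every interpretation. Here $D(\bar c)$ says that all of $\bar c$ lie in $D$. The same holds with $!E^*(\bar c)$ as the consequent.*

**Proof.** We use Proposition 3.1 freely. For a proposition $\delta$, the games $\delta\to\delta\wedge\delta$ and $\delta\to{!\delta}$ are solved by doing nothing, as is any true implication between propositions.

A solution of $\delta\wedge{!A_1}\wedge\dots\wedge{!A_n}\to B$ yields a solution of the same game with consequent $!B$. To see this, curry the implication, apply $!$ to it, distribute $!$ by Lemma 5.1(d), and use $\delta\to{!\delta}$ and Lemma 5.1(c). We call this *promotion*. It reduces the last assertion to the first.

Now use induction on a derivation in Gentzen's sequent calculus, with axioms $E\vdash E$ and, for atomic $E$, $\mathsf f\vdash E$. A variable that is free in a premise but not in the conclusion, and is not an eigenvariable, receives the value $0\in D$.

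The axioms follow from Lemma 5.1(a) and the definition of $\mathsf f^*$. Exchange and weakening are affine, and contraction is Lemma 5.1(b). Cut follows by promotion. The right rules for $\Rightarrow,\sqcap,\sqcup,\sqcup x$ are affine once the guard has been duplicated.

The left rules for $\sqcap,\Rightarrow,\sqcap x$ follow by promotion and composition from
$$!(A_1\sqcap A_2)\to{!A_i},\qquad !({!A}\to B)\wedge{!A}\to{!B},\qquad D(c)\wedge{!\sqcap x\,(D(x)\to A(x))}\to{!A(c)}.$$
Each of these is obtained from Lemma 5.1(a), affine logic and promotion. The left rule for $\sqcup$ follows from Lemma 5.1(e).

For the right rule for $\sqcap x$, wait for the environment's choice $c$ and run the machine given by the induction hypothesis for that value of the eigenvariable. The left rule for $\sqcup x$ is handled in the same way, after applying Lemma 5.1(e) and
$$!(D(c)\wedge A(c))\to D(c)\wedge{!A(c)}.$$
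The latter follows from Lemma 5.1(a),(b) and promotion. $\Box$

## 7. Completeness of INT

In this section $!$ has the countable reading. Fix an unprovable sentence $F$. We prove Theorem 4.4(b).

The environment will play fresh numbers and record the assumptions on which each of them depends. After the play, we remove some of these numbers from the universe. The removals must spoil the machine's solution without breaking any of the environment's obligations.

### 7.1. A normal form

Let $Z$ be a 0-ary letter not in $F$. Call an interpretation **simple** if its base is $Z^*$ and each ground atom $\alpha$ is interpreted as $\sqcup z\,(z\in\mathrm{Sol}(\alpha))$, where $z$ ranges over $\mathbb N$ and $\mathrm{Sol}(Z)\subseteq\mathrm{Sol}(\alpha)$.

A **clause** is a sentence
$$\sqcap\bar x\,\Bigl(\sqcap y\,\bigl((a_1\Rightarrow b_1)\sqcap(a_2\Rightarrow b_2)\bigr)\Rightarrow\sqcup z\,(h_1\sqcup h_2)\Bigr),$$
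where $a_i(\bar x,y)$, $b_i(\bar x,y)$, $h_i(\bar x,z)$ are atoms other than $\mathsf f$.

**Lemma 7.1.** *There are clauses $C_1,\dots,C_k$ and a 0-ary letter $g$ such that:*

(a) *Some Kripke model forces all the clauses at every world, forces $Z$ nowhere, and has a world $r$ that does not force $g$.*

(b) *From a machine $\mathcal M$ one can effectively construct a machine $\mathcal N$ such that, for every simple interpretation, if $\mathcal M$ solves $F^*$, then $\mathcal N$ solves*
$$!C_1^*\wedge\dots\wedge{!C_k^*}\to g^*.\tag{4}$$

**Proof.** Let $F'$ be $F$ with $Z$ in place of $\mathsf f$. For each compound subformula $G$ of $F'$, take an atom $p_G$ consisting of a new letter applied to the free variables of $G$. For atomic $G$ let $p_G=G$. Put $g=p_{F'}$.

The statement that $p_G$ is equivalent to the main operator of $G$ applied to the atoms of its immediate subformulas is expressed by universal closures of implications of the forms
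$$a\sqcap a'\Rightarrow h,\qquad a\Rightarrow h\sqcup h',\qquad(a\Rightarrow b)\Rightarrow h,\qquad\sqcap y\,b\Rightarrow h,\qquad a\Rightarrow\sqcup z\,h.$$
Add $(e\Rightarrow e)\Rightarrow e$ for a new 0-ary letter $e$. In its presence any atom $a$ is equivalent to $e\Rightarrow a$. So, by repeating conjuncts and disjuncts and inserting vacuous quantifiers, we can write all these sentences as clauses. In **INT** they yield $F'\Rightarrow g$.

By Kripke's completeness theorem [17], $F$ fails at a world $r$ of some model. Make $Z$ false everywhere, make $e$ true everywhere, and interpret $p_G$ as $G$. This gives (a).

In a simple interpretation, $\mathsf f^*\to Z^*$ is solved by choosing the base and copying. The game $Z^*\to\mathsf f^*$ is solved by repeating the environment's number in whichever conjunct it chooses. For a new letter $Z'$, **INT** derives $F'$ from $Z\Rightarrow Z'$, $Z'\Rightarrow Z$ and the result of putting $Z'$ for $\mathsf f$ in $F$. Interpret $Z'$ as $\mathsf f^*$. Then Propositions 6.1 and 3.1 and Lemma 5.1(a) give (b). $\Box$

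For each clause, each world $w$ and each tuple $\bar d$ in the domain $\mathrm{dom}(w)$, at least one of the following exists:

- a **positive verdict**: $i\in\{1,2\}$ and $d\in\mathrm{dom}(w)$ with $w\Vdash h_i(\bar d,d)$;
- a **negative verdict**: $i\in\{1,2\}$, $w'\ge w$ and $d\in\mathrm{dom}(w')$ with $w'\Vdash a_i(\bar d,d)$ and $w'\nVdash b_i(\bar d,d)$.

This property, the conditions on $Z$ and $g$, and the definition of a Kripke model for the finitely many letters involved form a satisfiable classical first-order sentence. By the low basis theorem [15], it has a countable model computable in a set $L$ with $L'\equiv_T\emptyset'$. Fix such a model, an element $d_0\in\mathrm{dom}(r)$, and an $L$-computable choice of one verdict for each clause, world and tuple.

### 7.2. The environment's strategy

Fix $\mathcal M$ and the corresponding $\mathcal N$. The legal runs of (4) are the same in all simple interpretations. If $\mathcal N$ moves illegally against the strategy below, it loses under all of them, and we take $D=\mathbb N$ and all $\mathrm{Sol}(\alpha)$ empty. Assume that it plays legally.

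A **session** is a thread of one of the $!C_j^*$. It is **open** once the machine has chosen values $\bar c$ for all of $\bar x$. These are its **parameters**. In an open session the environment has two kinds of action. Each uses a new **token**, that is, a positive number greater than every number that has occurred in the play. Each token is assigned a ground atom as its **type**.

- A **challenge** with token $t$ and index $i$ is made in the inner threads extending $0^t1$ of the clause's antecedent. There the environment chooses $y=t$ and the $i$th conjunct, and plays $t$ in all threads of $!a_i(\bar c,t)^*$. The type of $t$ is $a_i(\bar c,t)$.
- An **answer** with token $m$ and index $i$ is made in the clause's consequent. The environment chooses $z=m$ and the $i$th disjunct, and plays $m$ in it. The type of $m$ is $h_i(\bar c,m)$.

We name a challenge by its token. The **reply** to $t$ in a session is the number, if any, that the machine plays for $b_i(\bar c,t)$ in inner thread $0^t10^\omega$. The reply is **proper** if it is a token of type $b_i(\bar c,t)$ or $Z$. A number that has occurred without being a token never becomes one, so properness is decided when the reply is made.

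The environment arranges the challenges in a tree with the extra root $0$. Write ${\downarrow}t$ for the set consisting of node $t$ and its ancestors. Each node $t$ has a world $w(t)$, with $w(0)=r$ and worlds increasing along branches. Inequalities between tokens always refer to the numerical order, which is their order of creation.

Every number $m$ has a **value** $|m|$ in the model and a **support** $\mathrm{supp}(m)$, which is a finite set of challenges. A non-token has value $d_0$ and empty support. The current **support of an open session** is
$$\bigcup_{c\text{ a parameter}}\mathrm{supp}(c)\ \ \cup\bigcup_{m\text{ a proper reply to }t}\{s\in\mathrm{supp}(m):s<t\},\tag{5}$$
where $t$ ranges over the challenges made in that session. It can only grow with time.

After each step of $\mathcal N$ the environment plays one round. It divides the sessions of each clause into finitely many **blocks** according to their first $\ell$ bits, with $\ell$ so large that all sessions in a block have the same history. It then treats each open, unanswered block in turn. Let $\bar c$ be the block's parameters and $X$ its support.

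1. Suppose $X$ is not a chain in the tree. Answer with a new token $m$ and index $1$. Put $|m|=d_0$ and $\mathrm{supp}(m)=X$.
2. Otherwise let $q$ be the deepest node of $X$, or $0$ if $X$ is empty. Consult the verdict for this clause, $w(q)$ and $|\bar c|$.
   - If it is positive, with data $i,d$, answer with a new token $m$ and index $i$. Put $|m|=d$ and $\mathrm{supp}(m)=X$.
   - If it is negative, with data $i,w',d$, challenge with a new token $t$ and index $i$. Make $t$ a child of $q$. Put $w(t)=w'$, $|t|=d$ and $\mathrm{supp}(t)=\{t\}$.

**Lemma 7.2.** *The strategy is well defined. If $t$ is a node and $\mathrm{supp}(m)\subseteq{\downarrow}t$, then $|m|\in\mathrm{dom}(w(t))$. If in addition $m$ is a token of type $P(\bar c)$, then $w(t)\Vdash P(|\bar c|)$.*

**Proof.** For non-tokens this holds because $d_0\in\mathrm{dom}(r)$. For tokens use induction on the order of creation. In case 2 the supports of the parameters lie in ${\downarrow}q$, so their values lie in $\mathrm{dom}(w(q))$ and the verdict exists.

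The support of a token created in case 1 lies in no ${\downarrow}t$. For an answer created in case 2, the assertion holds at $w(q)$, and the hypothesis gives $q\in{\downarrow}t$. For a challenge $m$, it holds at $w(m)$, and the hypothesis gives $m\in{\downarrow}t$. In both cases monotonicity finishes the proof. $\Box$

By the choice of negative verdicts, and since $Z$ is never forced, we obtain:
$$\text{if $m$ is a proper reply to $t$, then }\mathrm{supp}(m)\not\subseteq{\downarrow}t.\tag{6}$$
Likewise, taking $t=0$ in the lemma shows that a token of type $g$ or $Z$ has nonempty support.

### 7.3. The counterinterpretation

Consider the completed play. A **plan** is a pair $(I,O)$ of disjoint finite sets, where $I$ consists of challenges and $O$ of tokens, with the following property. For each answer token $m\in O$, the block in which $m$ was played either has a parameter in $O$, or already had a challenge in $I$ with a reply in $O$. The **members** of the plan are the elements of $I\cup O$. We intend to keep $I$ in the universe and to leave $O$ out.

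**Lemma 7.3.** *If $s\in\mathrm{supp}(m)$, there is a plan $(I,O)$ such that $m\in O$, the only challenge in $O$ is $s$, and all members are at least $s$.*

**Proof.** Use induction on $m$. If $m$ is a challenge, then $m=s$ and $(\emptyset,\{m\})$ works.

If $m$ is an answer token, then $m>s$, and (5) leaves two cases. If $s\in\mathrm{supp}(c)$ for a parameter $c$, take the plan for $c$ and $s$, and add $m$ to $O$. Otherwise $s\in\mathrm{supp}(m')$ for a proper reply $m'$ to a challenge $t>s$. Take the plan for $m'$ and $s$, add $m$ to $O$, and add $t$ to $I$. The sets remain disjoint because $s$ is the only challenge in $O$. $\Box$

A plan $(I,O)$ **settles** a session if some challenge $t\in I$ of that session either never receives a proper reply there, or receives a reply in $O$.

**Lemma 7.4.** *If an open session is never answered, then for every $n$ it is settled by a plan all of whose members exceed $n$.*

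**Proof.** The session's support is always a chain, and the session is challenged in every round after it opens.

Suppose first that its support grows without bound. Choose $s>n$ that enters this support but lies in the support of no parameter. By (5), $s\in\mathrm{supp}(m)$ for a proper reply $m$ to a challenge $t>s$. Take the plan of Lemma 7.3 for $m$ and $s$, and add $t$ to $I$.

Suppose instead that the support reaches a final value $X$, with $q$ as in case 2 of the strategy. Choose a challenge $t>n$ made in the session after that time. It is a child of $q$, so $X\subseteq{\downarrow}t$. If $t$ never receives a proper reply, use $(\{t\},\emptyset)$.

Otherwise let $m$ be its proper reply. By (6) there is $s\in\mathrm{supp}(m)\setminus{\downarrow}t$. If $s<t$, then (5) would put $s$ into $X\subseteq{\downarrow}t$. Hence $s>t>n$. Again take the plan of Lemma 7.3 for $m$ and $s$, and add $t$ to $I$. $\Box$

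We now choose plans $(I_n,O_n)$ for $n=0,1,\dots$. If the machine's move in $g^*$ is a token $m$ of type $g$ or $Z$, its support is nonempty. In that case let $(I_0,O_0)$ be a plan with $m\in O_0$, given by Lemma 7.3. Otherwise let it be the empty plan.

List effectively the sessions that count as $\sigma_1,\sigma_2,\dots$. This is where the countable reading is used. If $\sigma_n$ opens and is never answered, use Lemma 7.4 to choose a plan $(I_n,O_n)$ that settles it and whose members exceed $n$ and all members of earlier plans. Otherwise choose the empty plan. Define a simple interpretation by
$$D=\mathbb N\setminus\bigcup_nO_n,\qquad\mathrm{Sol}(\alpha)=\{m\in D: m\text{ is a token of type }\alpha\text{ or }Z\}.$$
Then $0\in D$. Different plans have no common members, so every $I_n$ is contained in $D$.

**Lemma 7.5.** *Under this interpretation $\mathcal N$ loses the play of (4).*

**Proof.** The machine loses $g^*$ by the choice of $(I_0,O_0)$. We show that every session $\sigma_n$ is good. This is clear if it never opens or has a parameter outside $D$.

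Suppose the session has a challenge $t\in D$ whose reply is missing, improper or outside $D$. In inner thread $0^t10^\omega$, which counts, the guard $D(t)$ is true, the environment wins $!a_i(\bar c,t)^*$, and the machine loses $b_i(\bar c,t)^*$. Thus the clause's antecedent is bad, and the session is good.

If $\sigma_n$ is open and never answered, it has such a challenge because $(I_n,O_n)$ settles it. If it is answered with $m\in D$, the clause's consequent is good. If it is answered with $m\notin D$, then $m$ belongs to some $O_j$. By the definition of a plan, the session then has either a parameter outside $D$, or a challenge in $D$ with a reply outside $D$. These cases are exhaustive. $\Box$

By Lemma 7.1(b), $\mathcal M$ does not solve $F^*$.

It remains to check the complexity. The play is computable in $L$, uniformly in $\mathcal M$. So $L'$ decides whether $\mathcal N$ ever moves illegally or moves in $g^*$, whether a number is a token of a given type, whether $\sigma_n$ opens or is answered, and whether a challenge receives a proper reply in $\sigma_n$. The plans can therefore be found by a search computable in $L'$. Since $m\notin O_n$ for $n>m$, the sets $D$ and $\mathrm{Sol}(\alpha)$ are uniformly computable in $L'\equiv_T\emptyset'$. This completes the proof of Theorem 4.4.

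## 8. Non-axiomatizability over the standard universe

In this section interpretations are standard and $!$ has either reading. We omit the asterisks and allow numerals in formulas.

### 8.1. Probes

In playing $H_1\Rightarrow\dots\Rightarrow H_k\Rightarrow E$ the machine may assume that every $!H_i$ is good, since otherwise it wins. To **acquire** $A$ is to become the user of a board $!A$ that is good under this assumption.

The hypotheses $H_i$ are acquired at the start. By the proof of Lemma 5.1(b), every process can have private copies of whatever has been acquired. By Proposition 6.1, the machine can acquire **INT**-consequences of acquired sentences. By Lemma 5.1(e), from an acquired disjunction it can acquire one of the disjuncts after a finite wait.

**Lemma 8.1.** *Having acquired $\sqcap yP(y)\Rightarrow Q\sqcup R$, the machine can run a process, called a* **probe**, *with the following properties.*

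(a) *If $P(n)$ is eventually acquired for every $n$, the probe succeeds after a finite time.*

(b) *When it succeeds, the machine acquires $\sqcap yP(y)\Rightarrow Q$ or $\sqcap yP(y)\Rightarrow R$.*

**Proof.** The probe uses a board $!({!\sqcap yP(y)}\to Q\sqcup R)$. A **request** is a choice $y=n$ by the provider at a pair $(\xi,\eta)$ of an outer and an inner thread. Once $P(n)$ has been acquired, the probe **serves** the request by linking it with thread $\xi\oplus\eta$ of a private copy of $!P(n)$. It succeeds when the provider first moves in any copy of $Q\sqcup R$.

Suppose every $P(n)$ is acquired and the probe never succeeds. Then all requests are served. So outer thread $0^\omega$ has a good antecedent and a bad consequent, a contradiction. This proves (a).

Suppose the first such move chooses $Q$ in the outer threads extending $u$. The case of $R$ is symmetric. The probe keeps its existing links and starts providing a new board $!({!\sqcap yP(y)}\to Q)$. It links $Q$ in the new thread $\xi$ with $Q$ in the old thread $u\xi$. Each request $n$ at $(u\xi,\eta)$ that is still unserved, or is made later, is passed on: the probe chooses $n$ at $(\xi,\eta)$ on the new board and links the two copies of $P(n)$.

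Let $\xi$ count, and suppose the new antecedent is good in $\xi$. Then every request at $(u\xi,\eta)$, with $\eta$ counting, is linked to a good copy, whether it was served earlier or passed on. So the old antecedent is good in $u\xi$. Hence $Q$ is good in $u\xi$, and therefore in $\xi$. This proves (b). $\Box$

**Proof of Theorem 4.3(a).** To solve (1), run a probe and, for each $n$, acquire $P(n)$ or $U$. Either $U$ is acquired at some time or the probe succeeds. In both cases the machine acquires a disjunct of the conclusion. It chooses that disjunct and wins by Lemma 5.1(a).

For unprovability, take a Kripke model whose root has domain $\{0\}$ and forces only the atom $P(0)$. Above it are three maximal worlds with domain $\{0,1\}$, all forcing $P(0)$ and $U$. The first also forces $P(1)$ and $Q$, the second $P(1)$ and $R$, and the third nothing more. The root forces both hypotheses of (1) and none of the three disjuncts. $\Box$

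### 8.2. The reduction

A **tile system** $\mathcal T$ consists of tiles $1,\dots,p$ and relations of horizontal and vertical compatibility. A **tiling** is a map $\tau:\mathbb N^2\to\{1,\dots,p\}$ such that $(\tau(m,n),\tau(m+1,n))$ is always horizontally compatible and $(\tau(m,n),\tau(m,n+1))$ is always vertically compatible. It is **recurring** if $\tau(0,n)=1$ for infinitely many $n$. Harel [5] proved that the set of tile systems with a recurring tiling is $\Sigma^1_1$-complete.

Given $\mathcal T$, take the following formulas, each closed by $\sqcap$ over its free variables other than $o$.

- **(H1)** $V(x,y,z)\sqcup S(x,y,z)$.
- **(H2)** $T_1(x,u)\sqcup\dots\sqcup T_p(x,u)$.
- **(H3)** $S(x,y,z)\Rightarrow T_i(x,u)\Rightarrow T_j(z,u)\Rightarrow Q$ for horizontally incompatible $(i,j)$, and $S(x,y,z)\Rightarrow T_i(u,x)\Rightarrow T_j(u,z)\Rightarrow Q$ for vertically incompatible $(i,j)$.
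- **(H4)** $S(x,y,z)\Rightarrow P(x,y)$.
- **(H5)** $S(x,y,z)\Rightarrow T_i(o,x)\Rightarrow P(z,u)\Rightarrow P(x,u)$ for $i\ne1$.
- **(H6)** $\sqcap yP(x,y)\Rightarrow Q\sqcup R$.
- **(H7)** $(\sqcap yP(u,y)\Rightarrow Q)\Rightarrow G(x)$ and $(\sqcap yP(u,y)\Rightarrow R)\Rightarrow G(x)$.
- **(H8)** $\sqcap z\,(V(x,y,z)\sqcup G(z))\Rightarrow G(x)$.

List them as $H_1,\dots,H_k$ and put
$$F_{\mathcal T}=\sqcap o\,(H_1\Rightarrow\dots\Rightarrow H_k\Rightarrow G(o)).$$

Think of $S(x,y,z)$ as an edge from $x$ to $z$ with label $y$. Using (H1) and (H8), the machine can make the environment produce an infinite path on which every number occurs infinitely often as a label. The atom $P(x,y)$ says that label $y$ can be reached from $x$ without passing tile $1$ in the first column.

Theorem 4.3(b) follows from Harel's theorem and the next two lemmas.

**Lemma 8.2.** *If $\mathcal T$ has no recurring tiling, then $F_{\mathcal T}$ is valid over standard interpretations.*

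**Proof.** The machine waits for a value $c_0$ of $o$ and then runs two activities in parallel.

*Background.* For each numerical instance of (H1) and (H2), acquire one disjunct. Whenever the antecedents of an instance of (H3)–(H5) have been acquired, acquire its consequent. Run a probe on each instance of (H6). If $Q$ is acquired or a probe succeeds, use (H7) to acquire $\sqcap xG(x)$.

*Foreground.* Fix a computable sequence $y_0,y_1,\dots$ in which every number occurs infinitely often. We create boards $B_0,B_1,\dots$ for $!\sqcap xG(x)$. Board $B_0$ is used, through Lemma 5.1(a), to play $G(c_0)$. At stage $n$, if the background has acquired $\sqcap xG(x)$, link $B_n$ to that board and create no more boards. Otherwise create $B_{n+1}$, and provide $B_n$ as follows.

When the user chooses $c$ in thread $\xi$ of $B_n$, choose $x=c$ and $y=y_n$ in thread $\xi$ of a private copy of (H8), and link the two copies of $G(c)$. If $z=c'$ is then chosen in inner thread $\eta$ of that copy, wait until $V(c,y_n,c')$ or $S(c,y_n,c')$ has been acquired.

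- In the first case, choose the disjunct $V(c,y_n,c')$ and link it with thread $\xi\oplus\eta$ of a private copy of its acquired board.
- In the second case, choose the disjunct $G(c')$, choose $c'$ in thread $\xi\oplus\eta$ of $B_{n+1}$, and link the two.

Suppose $G(c)$ is bad in a counting thread of $B_n$. Then $B_n$ was not linked to an acquired board, so $B_{n+1}$ exists. Since (H8) is good, some counting inner thread is bad. It must fall under the second case. So for some $c'$, the atom $S(c,y_n,c')$ is acquired and $G(c')$ is bad in a counting thread of $B_{n+1}$.

Now assume that the machine loses $G(c_0)$. Iterating this observation gives $c_1,c_2,\dots$ such that every $S(c_n,y_n,c_{n+1})$ is acquired. All the boards $B_n$ exist, so $Q$ is never acquired and no probe succeeds.

Let $\tau(m,n)$ be the $i$ for which $T_i(c_m,c_n)$ is acquired. By (H3), $\tau$ is a tiling. It is not recurring, so there is $n$ such that $\tau(0,m)\ne1$ for all $m\ge n$. For each $m\ge n$, the background acquires $P(c_m,y_m)$ by (H4), and then $P(c_n,y_m)$ by repeated use of (H5). Thus $P(c_n,y)$ is acquired for every $y$. By Lemma 8.1 the probe for $x=c_n$ succeeds, a contradiction. $\Box$

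**Lemma 8.3.** *If $\mathcal T$ has a recurring tiling $\tau$, then every machine loses $F_{\mathcal T}$ under some standard interpretation.*

**Proof.** All ground atoms except the $G(a)$ will be propositions. In $G(a)$ only the provider has legal moves, and it may play any finite or infinite sequence of numbers. It wins unless that sequence is the *forbidden sequence* for $a$, of which there will be at most one. These games are static. Legality does not depend on the truth values or the forbidden sequences, so we may assume that the machine plays legally and fix these data after the play.

*The strategy.* The environment chooses $c_0=0$ for $o$. During the play it defines a finite or infinite sequence $c_0,b_0,c_1,b_1,\dots$, in which each $c_{n+1}$ exceeds $c_n$ and all numbers that have occurred before it is defined. Put $\pi(c_n)=n$, and $\pi(a)=0$ for all other $a$. We shall interpret $S$ as the set of triples $(c_n,b_n,c_{n+1})$, $V$ as its complement, and $T_i(a,a')$ as $\tau(\pi(a),\pi(a'))=i$.

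Call a thread of a hypothesis *open* when the machine has chosen all its initial variables. The environment attends fairly to all open threads as follows.

- In (H1) and (H2) it chooses the true disjunct. Later $c_n$ are fresh, so this is already determined.
- In (H6) it chooses, for each $b$ in turn, $y=b$ in the inner threads extending $0^b1$.
- In thread $\xi$ of (H7) or (H8) it plays, in the consequent, the **signature** of the thread. This is a code for the hypothesis and the chosen values, followed by all the bits of $\xi$.

For each defined $c_n$ it also keeps a growing sequence $\rho_n$. The sequence $\rho_0$ consists of the machine's moves in the conclusion $G(c_0)$.

Suppose the first entry of $\rho_n$ turns out to code an instance of (H8) with $x=c_n$ and $y=b$. The environment puts $b_n=b$ and defines $c_{n+1}$. In every thread of (H8) opened with these values, now or later, it chooses $z=c_{n+1}$ in all inner threads.

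For a thread $\xi$ of (H8), let $r_n(\xi)$ be the sequence of moves made so far in the disjunct $G(c_{n+1})$ of its inner thread $0^\omega$. Take it to be empty unless $\xi$ has the values $(c_n,b_n)$ and this disjunct has been chosen. Let $v$ be the longest bit string immediately following the first entry of $\rho_n$. Then $\rho_{n+1}$ is the longest common prefix of the $r_n(\xi)$ for $\xi$ extending $v$.

All these sequences grow monotonically. Moves made in $\xi$ by a given time are shared by all threads sufficiently close to $\xi$. Hence, in the limit:
$$\text{if $\rho_n$ is the signature of a thread $\xi$ of (H8) with $x=c_n$, then }\rho_{n+1}=r_n(\xi).\tag{7}$$

If the first entry of some $\rho_n$ codes an instance of (H7), we say that there is an **alarm**. This happens at most once, since $c_{n+1}$ is then never defined. If the alarm comes from the $Q$-version of (H7), the environment from then on chooses $R$ in every open thread of (H6). For the $R$-version it chooses $Q$. Without an alarm it never moves in $Q\sqcup R$.

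*The interpretation.* The forbidden sequence for $c_n$ is the limit of $\rho_n$, and other numbers have none. After an alarm, make $P$ identically true, make the disjunct prescribed by the alarm true, and make the other one false. Without an alarm, make $Q$ and $R$ false, and let $P(a,b)$ hold iff
$$b=b_m\text{ for some }m\ge\pi(a)\text{ such that }\tau(0,j)\ne1\text{ whenever }\pi(a)\le j<m.$$

*Verification.* The machine loses $G(c_0)$. We check that all open threads of the hypotheses are good. For (H1) and (H2) this holds by construction, for (H3) because $\tau$ is a tiling, and for (H4) and (H5) by either definition of $P$.

In (H6), after an alarm the consequent is good. Without an alarm, recurrence of $\tau$ implies that for each $a$ only finitely many $P(a,b)$ are true. The antecedent is then bad in some inner thread $0^b10^\omega$.

In (H7), a consequent can be bad only if its signature is some $\rho_n$, so only in the version that caused an alarm. Say this is the $Q$-version. Then $P$ is identically true and $Q$ is false, so the antecedent is bad in every open thread of that version.

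In (H8), suppose the consequent is bad in thread $\xi$. Then for some $n$ we have $x=c_n$, and the signature of $\xi$ is $\rho_n$. Its inner thread $0^\omega$ is a play of $V(c_n,b_n,c_{n+1})\sqcup G(c_{n+1})$. The first disjunct is false. If the machine chooses the second, it plays the forbidden sequence by (7). So the antecedent is bad whether or not a choice is made.

All the bad inner threads exhibited count under both readings. $\Box$

## 9. Incompleteness under the uncountable reading

We prove Theorem 4.5, again omitting asterisks.

**Unprovability.** Take worlds $w_0<w_1<\cdots$, where $w_n$ has domain $\{0,\dots,n\}$ and forces just the atoms $P(k)$ with $k<n$. Above all of them put two maximal worlds with domain $\mathbb N$. Both force $G$ and every $P(k)$. One forces $Q$ but not $R$, and the other $R$ but not $Q$.

The sentence $E$ fails at $w_n$, with witness $n$, and holds at the two maximal worlds. Also, $E\Rightarrow Q$ and $E\Rightarrow R$ fail at every $w_n$. So $w_0$ forces the three hypotheses of (2) but not $G$.

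**The strategy.** Assume that the boards of the three hypotheses are good. By a computable homeomorphism, identify threads when convenient with infinite sequences of threads. We write the threads of the first hypothesis as $\vec\xi=(\xi_0,\xi_1,\dots)$, and put $\vec\xi|n=(\xi_0,\dots,\xi_{n-1})$.

Let $E_n$ be the game $P(n)\sqcup(P(n)\Rightarrow G)$. Since **INT** proves $((A\sqcup(A\Rightarrow G))\Rightarrow G)\Rightarrow G$, the game $!({!E_n}\to G)\to G$ has a solution independent of the interpretation, whether or not $n\in D$. Write $!^n$ for $n$-fold recurrence, whose threads are $n$-tuples. By Proposition 3.1(c), Lemma 5.1 and the last two hypotheses, the machine can set up, for each $n$, good boards
$$J_n={!^n}\bigl(!({!E_n}\to G)\to G\bigr),\qquad K_n^Y={!^n}\bigl(!({!E}\to Y)\to G\bigr)\quad(Y\in\{Q,R\}).$$

At stage $n$ the machine has copies of $G$ to provide, called **goals**, indexed by a clopen set $X_n$ of $n$-tuples. The only goal at stage $0$ is the conclusion of (2). For $\bar\xi\in X_n$ it acts as follows.

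- *Exit.* Suppose the environment has by now chosen the same $Y\in\{Q,R\}$ in all threads of the first hypothesis extending $\bar\xi$. Link the goal with the consequent of thread $\bar\xi$ of $K_n^Y$. In each inner thread $\zeta$ there, read as an infinite sequence, link $Y$ with $Y$ in thread $(\bar\xi,\zeta)$ of the first hypothesis.
- *Continuation.* Otherwise link the goal with the consequent of thread $\bar\xi$ of $J_n$. Each inner thread $\xi_n$ there offers a copy of $!E_n$ and demands a copy of $G$. The latter is the goal $(\bar\xi,\xi_n)\in X_{n+1}$.

Both cases define clopen sets that can be computed from the current position.

Suppose the environment requests $y=k$ in inner thread $\eta$ of thread $\vec\xi$ of the first hypothesis. The machine waits until stage $k$ is over.

- If $\vec\xi|k$ was continued, it links $E_k$ with thread $(\xi_{k+1},\xi_{k+2},\dots)\oplus\eta$ of the copy of $!E_k$ offered at $\vec\xi|(k+1)$.
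- Otherwise there was an exit at $\vec\xi|n$ for some $n\le k$. The machine takes the copy of $!E$ offered in inner thread $(\xi_n,\xi_{n+1},\dots)$ of that exit, chooses $k$ in its thread $\eta$, and links.

No copy is linked twice.

**Verification.** Suppose the conclusion is bad. If a bad goal $\bar\xi\in X_n$ is continued, then, since $J_n$ is good, there is $\xi_n$ for which the offered $!E_n$ is good and the goal $(\bar\xi,\xi_n)$ is bad. Starting from the conclusion, choose such threads for as long as possible.

If this goes on forever, we obtain a thread $\vec\xi$ of the first hypothesis in which every request is linked to a good copy. Under the uncountable reading this thread counts, so the environment must choose $Q$ or $R$ in it. It makes that choice at a finite time, throughout a neighborhood of $\vec\xi$. Hence $\vec\xi|n$ is not continued for large $n$, a contradiction.

So we reach a bad goal $\bar\xi\in X_n$ that exits through some $K_n^Y$. Since this board is good, it has an inner thread $\zeta$ in which $!E$ is good and $Y$ is bad. In thread $(\bar\xi,\zeta)$ of the first hypothesis, requests $k<n$ are linked to the good copies of $!E_k$ already chosen, and requests $k\ge n$ are linked to this good copy of $!E$. Therefore $Y$ is good in that thread. By the link it is good in $\zeta$, a contradiction. $\Box$
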